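# VARIANCE BOUNDING AND CENTRAL LIMIT THEOREMS FOR ARBITRARY MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

We prove that a stationary Markov chain is variance bounding if and only if all its $L^2$ functionals satisfy a central limit theorem. No reversibility, normality or irreducibility is assumed, and nothing is assumed about the limiting variance. This settles a problem of Cuny and Lin. Moreover, if an ergodic chain is not variance bounding, then a generic $L^2$ functional has no nondegenerate limit law under any centering and scaling. We also characterize the chains whose central limit theorems extend throughout $L^p$, for each $2\le p\le\infty$, or throughout the class dominated by a given function.

**1. Introduction.** Error estimates for Markov chain Monte Carlo (MCMC) rest on central limit theorems (CLTs), and it is useful to know when these hold for a whole class of functionals at once. Roberts and Rosenthal [14] introduced *variance bounding* for this purpose. They proved that a reversible chain is variance bounding exactly when every $L^2$ functional satisfies a CLT whose variance is given by the usual covariance formula, and they left the nonreversible case open. Derriennic and Lin [8] showed that variance bounding implies the CLTs for every chain.

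The converse is more delicate, because convergence in distribution by itself gives no control of second moments. It was posed as a problem by Cuny and Lin [5]. For reversible, $\phi$-irreducible, aperiodic chains it follows from recent work of Brown, Rosenthal and Zhou [1]. Cuny and Lin [6] then proved it for all reversible chains, for normal operators whose spectrum satisfies a restriction near 1, and for operators satisfying a Ritt-type condition.

In this paper we prove the converse for every Markov chain, assuming only tightness. We then strengthen it in two directions. First, no change of normalization can compensate for a failure of variance bounding. Second, there is a corresponding characterization for $L^p$, $2\le p\le\infty$, and for every class of the form $\{|h|\le V\}$. It comes with universal constants, which compare worst-case confidence widths with worst-case variances.

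**2. Variance bounding.** Throughout, $P$ is a Markov kernel on a measurable space $(\mathcal X,\mathcal F)$ with stationary probability distribution $\pi$. Under $\mathbf P$ the chain $\{X_n\}_{n\ge0}$ is stationary, and under $\mathbf P_x$ it starts at $x$. We write $L^p=L^p(\pi)$, and $L^2_0$ for the mean-zero functions in $L^2$. For $h\in L^1$, set
$$\bar h=h-\pi(h),\qquad S_n(h)=\sum_{k=0}^{n-1}h(X_k).$$

DEFINITION. $P$ is *variance bounding* if, for some finite $C$ and all $h\in L^2$,
$$\limsup_{n\to\infty} n^{-1}\operatorname{Var}S_n(h)\le C\operatorname{Var}_\pi(h).$$

This is the definition of [14], with an upper limit since the limit need not exist for nonreversible chains.

We call $h\in L^1$ *$\sqrt n$-tight* if the sequence $n^{-1/2}S_n(\bar h)$ is tight. We say $h$ satisfies a *$\sqrt n$-CLT* if this sequence converges weakly to $N(0,v)$ for some $v\ge0$. The CLT is *usual* if also $n^{-1}\operatorname{Var}S_n(h)\to v$; this is the covariance formula of [14], summed in the Cesàro sense.

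We call $P$ *ergodic* if $P1_A=1_A$ a.e. forces $\pi(A)\in\{0,1\}$. Equivalently, the stationary process $\{X_n\}$ is ergodic; equivalently, all $P$-invariant functions in $L^1$ are constant. This holds whenever $\pi$ is unique. It allows periodic chains, deterministic chains, and chains which are not $\phi$-irreducible.

Finally, the *flow* out of a set $A$ and the *conductance* of $P$ are
$$Q(A)=\mathbf P[X_0\in A,\,X_1\notin A],\qquad \Phi=\inf_{0<\pi(A)\le1/2}\frac{Q(A)}{\pi(A)}.$$
By stationarity, $Q(A)=Q(A^c)$.

**3. Relation to central limit theorems.** We begin with the general form of Theorem 7 of [14]. (The proofs are given in Sections 6 and 7.)

THEOREM 1. *For any $P$, the following are equivalent:*

(i) *$P$ is variance bounding.*

(ii) *Every $h\in L^2$ satisfies a usual CLT.*

(iii) *Every $h\in L^2$ is $\sqrt n$-tight.*

(iv) *$I-P$ is invertible on $L^2_0$.*

(v) *$\Phi>0$.*

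The equivalence of (i) and (iv), and the fact that they imply (ii), are known [8, 10]. The link with (v) is Cheeger's inequality [13]. What is new is that (iii) implies the others. In particular, $\sqrt n$-CLTs for all $L^2$ functionals imply (iv), which answers Problem 1 of [5] (see the discussion in [6]).

One might still hope that a chain which is not variance bounding could satisfy CLTs throughout $L^2$ with larger normalizations. Our next result rules this out, and rules out non-Gaussian limits too.

THEOREM 2. *Suppose $P$ is ergodic and not variance bounding. Then every $h$ in a dense $G_\delta$ subset of $L^2$ has both of the following properties:*

(a) *There are no constants $a_n>0$ and $b_n$ such that $(S_n(h)-b_n)/a_n$ converges weakly to a nondegenerate law.*

(b) *There are no constants $b_n$ such that $(S_n(h)-b_n)/\sqrt n$ is tight.*

For deterministic chains, category results of this kind go back to Volný [16].

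Call $h$ *asymptotically normal* if $(S_n(h)-b_n)/a_n$ converges weakly to $N(0,1)$ for some constants $a_n>0$ and $b_n$.

COROLLARY 3. *For any $P$, the following are equivalent:*

(i) *Every nonconstant $h\in L^2$ is asymptotically normal.*

(ii) *Every nonconstant $h\in L^2$ satisfies a usual CLT with $v>0$.*

(iii) *$P$ is variance bounding, and $\|Pg\|_2<\|g\|_2$ for all nonzero $g\in L^2_0$.*

*Under these conditions, the operator norm of $P^n$ on $L^2_0$ tends to $0$.*

This answers Problem 2 of [5], which asks whether nondegenerate $\sqrt n$-CLTs throughout $L^2$ force the last conclusion. It also covers normalization by the standard deviation of $S_n(h)$, for which the converse results in [6] require both normality and Harris recurrence.

**4. Relation to return times.** A chain which is not variance bounding may still satisfy CLTs on a smaller class of functionals. We now determine exactly when this happens. Let
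$$\tau_B=\min\{k\ge0:X_k\in B\},\qquad \tau_B^+=\min\{k\ge1:X_k\in B\}.$$

THEOREM 4. *Let $V:\mathcal X\to[1,\infty)$ be measurable, with $\pi(V)<\infty$. For any $P$, the following are equivalent:*

(i) *Every $h$ with $|h|\le V$ satisfies a usual CLT.*

(ii) *Every $h$ with $|h|\le V$ is $\sqrt n$-tight.*

(iii) $\sup_{|h|\le V}\sup_{n\ge1}n^{-1}\operatorname{Var}S_n(h)<\infty$.

(iv) *For every $h$ with $|h|\le V$, there is $g$ with $\pi(V|g|)<\infty$ and $g-Pg=\bar h$ a.e.*

(v) *$P$ is ergodic, and for every $B$ with $\pi(B)>0$,*
$$\mathbf E\Big[1_B(X_0)\Big(\sum_{k<\tau_B^+}V(X_k)\Big)^2\Big]<\infty.$$

*Each of these conditions implies $\pi(V^2)<\infty$.*

Taking $V=1$, an ergodic chain satisfies a $\sqrt n$-CLT for all bounded functionals if and only if the return time to every set of positive measure has a finite second moment.

For Harris chains, criteria of this type are classical, and are proved by regeneration (see [3, 4]). For such chains tightness is even equivalent to the CLT for each individual functional [1, 3]. The point of Theorem 4 is that it needs no irreducibility, so regeneration is not available. The main implication is from (ii) to (v).

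The same conditions give much more than the CLT.

THEOREM 5. *Suppose the conditions of Theorem 4 hold, and $|h|\le V$. Then there is a martingale $\{M_n\}$ with stationary, ergodic, square-integrable increments such that*
$$n^{-1/2}\max_{k\le n}|S_k(\bar h)-M_k|\to0\qquad\text{almost surely and in }L^2(\mathbf P).$$
*Consequently, $h$ satisfies the law of the iterated logarithm, and the functional CLT under $\mathbf P_x$ for $\pi$-a.e. $x$.*

The sufficiency of condition (iv) for the CLT is in the spirit of Gordin and Lifšic [10] and Dedecker and Rio [7]. Here these conclusions are obtained from tightness alone.

We next consider $L^p$, where $2\le p\le\infty$ and $1/p+1/q=1$. We define three quantities in $[0,\infty]$, in each case letting $h$ range over $\|h\|_p\le1$ and $n$ over the positive integers:

- $K_p$ is the infimum of those $K$ for which always $\mathbf P[|S_n(\bar h)|>K\sqrt n\,]\le1/4$.
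- $\Gamma_p$ is the supremum of $n^{-1}\operatorname{Var}S_n(h)$.
- $G_p$ is the infimum of those $G$ for which $g-Pg=\bar h$ always has a solution with $\|g\|_q\le G$.

THEOREM 6. *There is a universal constant $C$ such that, for every $P$ and every $2\le p\le\infty$,*
$$K_p^2\le4\Gamma_p,\qquad \Gamma_p\le1+8G_p,\qquad G_p\le C(1+K_p^2).$$
*These quantities are finite if and only if every $h\in L^p$ is $\sqrt n$-tight, and if and only if every $h\in L^p$ satisfies a usual CLT.*

Thus the worst-case variance is comparable to the squared width of a worst-case 75% confidence interval, up to universal additive and multiplicative constants. This has content even on finite state spaces. There, for $p=2$, Chatterjee [2] related $G_2$ to mean square errors; the lower bound in probability is the new feature.

REMARK. The range of $p$ is complete. If $1\le p<2$ and every $h\in L^p$ is $\sqrt n$-tight, then Theorem 4 with $V=1+|h|$ gives $L^p=L^2$.

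**5. The Peskun ordering and examples.** Condition (v) of Theorem 1 involves only off-diagonal transitions. Hence the comparison results of [14] carry over to CLTs for nonreversible chains.

COROLLARY 7. *Let $P_1$ and $P_2$ both preserve $\pi$. Suppose that, for some $c>0$, $P_1(x,A)\ge cP_2(x,A)$ whenever $x\notin A$. If every $L^2$ functional is $\sqrt n$-tight for $P_2$, then every $L^2$ functional satisfies a usual CLT for $P_1$.*

Indeed, the conductance of $P_1$ is at least $c$ times that of $P_2$. On the other hand, geometric ergodicity does not suffice without reversibility, as was shown by Häggström [11]. The failure is in fact generic.

EXAMPLE 8. Let $\mathcal X$ consist of a state $0$ and *towers* $\{(m,1),\dots,(m,m)\}$ of height $m\ge2$. From $0$, the chain stays put with probability $1/2$, and moves to $(m,1)$ with probability $\gamma_m>0$. It then climbs the tower one step at a time, and returns from the top to $0$. Assume $\sum m\gamma_m<\infty$. The tower $A$ of height $m$ has $Q(A)/\pi(A)=1/m$, so $\Phi=0$. If $\gamma_m=2^{-m}$, the chain is geometrically ergodic. Nevertheless, by Theorem 2, a generic $L^2$ functional has no nondegenerate limit law under any normalization.

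The same chains show that $p=2$ is the only exponent for which the choice of normalization is immaterial.

EXAMPLE 9. Fix $2<p\le\infty$, let $r=2/(2-q)$, and take $\gamma_m$ proportional to $m^{-r-1}/\log m$. The height function is not in $L^{r-1}$, and $r-1$ is conjugate to $p/2$. By duality, there is a function $a\ge0$ of the height, with $a\in L^p$, such that $\sum\gamma_mm^2a_m^2=\infty$. So Theorem 4(v) fails for $V=1+a$ and $B=\{0\}$, and some $L^p$ functional is not $\sqrt n$-tight.

Now take any $h\in L^p$. Let $Y$ be the sum of $\bar h$ over an excursion from $0$, and $\tau$ its length. Since $\mathbf P_0[\tau>t]=o(t^{-r})$ and $1-1/r=q/2$, we have $\mathbf E_0[\tau1_E]=o(\mathbf P_0[E]^{q/2})$ as $\mathbf P_0[E]\to0$. For $E=\{|Y|>t\}$, Hölder's inequality gives
$$t\,\mathbf P_0[E]\le C_h\,\mathbf E_0[\tau1_E]^{1/q}.$$
Hence $t^2\mathbf P_0[|Y|>t]\to0$. So $Y$ has finite variance or lies in the domain of attraction of the normal law [9]. By the standard regeneration argument, every $h\in L^p$ either satisfies a $\sqrt n$-CLT or is asymptotically normal with a larger normalization.

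**6. Conductance and the $L^2$ theorem proofs.** We first recall the martingale decomposition of [10]. If $g\in L^1$ and $f=g-Pg$, then
$$S_n(f)=M_n+g(X_0)-g(X_n),\qquad M_n=\sum_{k=1}^nD_k,\quad D_k=g(X_k)-Pg(X_{k-1}).\tag{1}$$
If $P$ is ergodic and $\mathbf ED_1^2<\infty$, the martingale CLT [12] shows that $f$ satisfies a $\sqrt n$-CLT with $v=\mathbf ED_1^2$. If moreover $g\in L^2$, then this CLT is usual, and
$$v=\|g\|_2^2-\|Pg\|_2^2.\tag{2}$$

The following uniform boundedness principle is also known (see [5, 6]).

LEMMA 10. *Let $E$ be a Banach space of functions whose natural map into $L^1$ is continuous. Suppose all elements of $E$ are $\sqrt n$-tight. Then there is $K<\infty$ with*
$$\mathbf P[|S_n(\bar h)|>K\sqrt n\,]\le1/4\qquad\text{for all }n\ge1\text{ and }\|h\|_E\le1.\tag{3}$$

PROOF. The sets $\{h:\mathbf P[|S_n(\bar h)|>k\sqrt n\,]\le1/8\text{ for all }n\}$, $k\in\mathbf N$, are closed and cover $E$. By Baire's theorem, one of them contains a closed ball, with center $h_0$ and radius $r>0$. Writing $rh=(h_0+rh)-h_0$ gives (3) with $K=2k/r$. □

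Write $N_n(A)=S_n(1_A)$. To visit $A$, the chain must start there or enter it, so
$$\mathbf P[N_n(A)>0]\le\pi(A)+(n-1)Q(A).\tag{4}$$

PROOF OF THEOREM 1. Clearly (ii) implies (iii), and (i) implies (iii) by Chebyshev's inequality.

(iii) ⟹ (v): Take $K$ as in (3) for $E=L^2$. Let $0<\pi(A)\le1/2$, and let $n=\lfloor K^2/\pi(A)\rfloor+1$. On the event $\{N_n(A)=0\}$,
$$|S_n(1_A-\pi(A))|=n\pi(A)>K\sqrt n\,\|1_A\|_2.$$
This event therefore has probability at most $1/4$. By (4), $(n-1)Q(A)\ge1/4$. Hence $K^2Q(A)/\pi(A)\ge1/4$, so $\Phi>0$.

(v) ⟹ (iv): Cheeger's inequality [13] states that, for $f\in L^2_0$,
$$\langle f,(I-P)f\rangle=\tfrac12\mathbf E(f(X_1)-f(X_0))^2\ge\tfrac18\Phi^2\|f\|_2^2.$$
It needs no reversibility, since both sides depend only on the symmetrized law of $(X_0,X_1)$. So $I-P$ and its adjoint are both bounded below on $L^2_0$.

(iv) ⟹ (i), (ii): Condition (iv) implies ergodicity. Apply (1) and (2) to $g=(I-P)^{-1}\bar h$. □

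Theorem 2 needs two more lemmas. The first makes almost invariant sets small.

LEMMA 11. *Let $P$ be ergodic. Suppose $\pi(A_k)\to\alpha\in(0,1)$ and $Q(A_k)\to0$. Then for every $j\ge1$ there are sets $A_k'$ with $\pi(A'_k)\to\alpha^j$ and $Q(A_k')\to0$.*

PROOF. Since $\|1_{A_k}-P1_{A_k}\|_1=2Q(A_k)\to0$, every weak limit point of $1_{A_k}$ in $L^2$ is $P$-invariant, and so equals $\alpha$. Thus $\pi(C\cap A_k)\to\alpha\pi(C)$ for each fixed $C$. Also $Q(C\cap A)\le Q(C)+Q(A)$. Given sets $A'_k$ for $j$, the sets $A_k'\cap A_{l(k)}$ therefore work for $j+1$, if $l(k)$ increases fast enough. □

The second finds a set which is usually missed, but is sometimes visited far more often than a CLT would allow.

LEMMA 12. *Let $P$ be ergodic with $\Phi=0$, and let $0<\varepsilon<1$ and $R_0<\infty$. Then there are $A$ and $n$ such that, with $R=n\pi(A)$,*
$$R\ge R_0,\qquad \mathbf P[N_n(A)>0]\le\varepsilon,\qquad \mathbf P[N_n(A)\ge R^{2/3}]\ge\varepsilon/24.$$

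PROOF. We may assume $R_0\ge12^3$. For $\pi(A)>0$, define
$$T(A)=\max\{n\ge0:\mathbf P[N_n(A)>0]\le\varepsilon\},\qquad R(A)=T(A)\pi(A).$$
These are finite by ergodicity.

For each $\delta>0$ there is $A$ with $0<\pi(A)\le\varepsilon/2$ and $Q(A)\le\delta\pi(A)$. To see this, take sets of measure at most $1/2$ with $Q(A_k)/\pi(A_k)\to0$ and $\pi(A_k)$ convergent, and apply Lemma 11 if the limit is positive. For such $A$, (4) gives $R(A)\ge\varepsilon/(2\delta)$. So some set has $R(A)\ge R_0$.

Suppose the lemma is false. Take any $A$ with $R=R(A)\ge R_0$, and put $n=T(A)$ and $\rho=R^{2/3}$. Then $\mathbf P[N_n(A)\ge\rho]<\varepsilon/24$. Let $\ell=\lfloor n/2\rfloor\ge n/3$, and
$$A'=\{x\in A:\mathbf P_x[N_\ell(A)\ge\rho]\ge1/2\}.$$
By the strong Markov property at $\tau_{A'}$,
$$\mathbf P[N_\ell(A')>0]\le2\,\mathbf P[N_n(A)\ge\rho]\le\varepsilon/12.$$
A union bound then gives $\mathbf P[N_{12\ell}(A')>0]\le\varepsilon$, and $12\ell\ge4n$.

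Next, call a time $k$ *sparse* if $X_k\in A$ and $\sum_{i=k}^{k+\ell-1}1_A(X_i)<\rho$. Fewer than $\rho$ of the times $0,\dots,\ell-1$ are sparse, since the window of the first such time contains all the others. By stationarity, $\mathbf P[0\text{ is sparse}]\le\rho/\ell$. Hence
$$\pi(A\setminus A')\le2\rho/\ell\le6R^{-1/3}\pi(A)\le\pi(A)/2.$$
We have thus found $A'\subseteq A$ with
$$T(A')\ge4T(A),\qquad R(A')\ge2R(A),\qquad \pi(A')\ge(1-6R(A)^{-1/3})\pi(A).$$

Iterating gives decreasing sets $A^{(k)}$ with $T(A^{(k)})\to\infty$. Their intersection $A^{(\infty)}$ has measure at least $\pi(A)\prod_{k\ge0}(1-2^{-1-k/3})>0$. But $T(A^{(\infty)})\ge T(A^{(k)})$ for all $k$, a contradiction. □

PROOF OF THEOREM 2. By Theorem 1, $\Phi=0$. For integers $j\ge5$ and $k\ge2$, put $\varepsilon=1/j$. Let $O_{j,k}$ be the set of $h\in L^2$ for which there exist $n\ge k$, $b\in\mathbf R$ and $r\ge\sqrt n$ with
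$$\mathbf P[|S_n(h)-b|<r]>1-2\varepsilon,\qquad \mathbf P[|S_n(h)-b|>kr]>\varepsilon/48.\tag{5}$$
This set is open, since both probabilities are lower semicontinuous in $h$.

We claim it is dense. By the mean ergodic theorem, the functions $h_0=c+g-Pg$, with $c\in\mathbf R$ and $g\in L^2$, are dense in $L^2$. Fix one, and fix $\eta>0$. By (1), there is $r_0\ge1$ with
$$\mathbf P[|S_n(\bar h_0)|\ge r_0\sqrt n\,]<\varepsilon/48\qquad\text{for all }n.$$
Take $A$ and $n$ from Lemma 12, with $R_0\ge k$ and $\eta R_0^{1/6}>(k+1)r_0$. Let $h=h_0+\eta\pi(A)^{-1/2}1_A$. Then $\|h-h_0\|_2=\eta$, $n\ge R\ge k$, and
$$S_n(h)-nc=S_n(\bar h_0)+\eta\sqrt n\,R^{-1/2}N_n(A).$$
The events $\{N_n(A)=0\}$ and $\{N_n(A)\ge R^{2/3}\}$ now give (5), with $b=nc$ and $r=r_0\sqrt n$. This proves the claim.

Let $h$ belong to the dense $G_\delta$ set $\bigcap_{j,k}O_{j,k}$, and suppose $Y_n=(S_n(h)-b_n)/a_n$ is tight. Fix $j$, and choose $C$ with $\mathbf P[|Y_n|>C]<\varepsilon/48$ for all $n$. For each $k$, (5) provides $n_k\ge k$, $\beta_k\in\mathbf R$ and $\rho_k\ge\sqrt{n_k}/a_{n_k}$ such that
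$$\mathbf P[|Y_{n_k}-\beta_k|<\rho_k]>1-2\varepsilon,\qquad \mathbf P[|Y_{n_k}-\beta_k|>k\rho_k]>\varepsilon/48.$$
Both events meet $\{|Y_{n_k}|\le C\}$, so $(k-1)\rho_k\le2C$. Thus $\rho_k\to0$, and $\{\beta_k\}$ is bounded.

If $a_n=\sqrt n$, this contradicts $\rho_k\ge1$, which proves (b). If $Y_n$ converges weakly, then the limit has an atom of mass at least $1-2/j$. Since $j$ is arbitrary, the limit is degenerate, which proves (a). □

PROOF OF COROLLARY 3. Theorem 1 and (2) show that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i). If $P1_A=1_A$ a.e. with $0<\pi(A)<1$, then $S_n(1_A)$ takes only two values, so $1_A$ is not asymptotically normal. Hence $P$ is ergodic, and it is variance bounding by Theorem 2.

Suppose $\|Pg\|_2=\|g\|_2$ for some nonzero $g\in L^2_0$. Then $g(X_1)=Pg(X_0)$ a.s. Choose $c$ so that $A=\{g>c\}$ has $0<\pi(A)<1$, and let $h=1_A-1_{\{Pg>c\}}$. Then $S_n(h)=1_A(X_0)-1_A(X_n)$ takes at most three values. But $h$ has mean zero, and is nonzero by ergodicity. This contradicts (i), so (iii) holds.

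Finally, Proposition 3.3 of [8] states that $\|P^n\|_{L^2_0}\to0$ if $I-P$ is invertible on $L^2_0$ and $P$ has no eigenvalue of modulus one other than 1. Condition (iii) excludes such eigenvalues. □

**7. Potentials and the remaining proofs.** Fix $V$ as in Theorem 4, and let $\nu$ be the finite measure $\nu(dx)=V(x)\pi(dx)$. Note that $\nu\ge\pi$. For $\lambda\ge0$ and $A\in\mathcal F$, define the operator $L_\lambda=I-P+\lambda V$ and the *potential*
$$w^A_\lambda(x)=\mathbf E_x\sum_{k<\tau_{A^c}}V(X_k)\prod_{i=0}^k(1+\lambda V(X_i))^{-1}.$$
This increases with $A$, and increases to $w_0^A$ as $\lambda\downarrow0$. It vanishes off $A$, and satisfies $(1+\lambda V)w^A_\lambda=V+Pw^A_\lambda$ on $A$. Thus $L_\lambda w_\lambda^A\le V1_A$ wherever $w^A_\lambda$ is finite. For $\lambda>0$, telescoping gives $w_\lambda^A\le1/\lambda$. By the strong Markov property, for $s\ge0$,
$$w^A_\lambda\le s+w_\lambda^{A(s)},\qquad\text{where }A(s)=\{w^A_\lambda>s\}.\tag{6}$$
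Set
$$H_\lambda=\sup_{\pi(A)\le1/2}\nu(w^A_\lambda),\qquad H=H_0=\sup_{\lambda>0}H_\lambda,\qquad \omega(\varepsilon)=\sup_{\pi(A)\le\varepsilon}\nu(w_0^A).$$

If $\lambda>0$ and $|f|\le V$, then $u\mapsto(f+Pu)/(1+\lambda V)$ is a contraction in the supremum norm. So $L_\lambda u=f$ has a unique bounded solution. It satisfies $|u|\le1/\lambda$ and $\lambda\nu(u)=\pi(f)$, and is nonnegative if $f$ is. Medians will always be taken with respect to $\pi$.

LEMMA 13. *Let $y$ be bounded, let $c\ge0$, and suppose $L_\lambda y\le cV$ on $A=\{y>0\}$. If $\lambda=0$, assume also that $P$ is ergodic and $\pi(A)<1$. Then $y\le cw^A_\lambda$ a.e.*

PROOF. Iterate the inequality $y_+\le1_A(cV+Py_+)/(1+\lambda V)$. After $n$ steps the remainder is at most $\|y\|_\infty(1+\lambda)^{-n}\mathbf P_x[\tau_{A^c}\ge n]$, which tends to $0$ a.e. □

LEMMA 14. *Let $g\in L^1$ and $g_s=\max(-s,\min(g,s))$. Then*
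$$\mathbf E(g_s(X_1)-g_s(X_0))^2\le2\pi(g_s\,(g-Pg)).$$

PROOF. Let $\psi(t)=\int_0^t\max(-s,\min(r,s))\,dr$. Since $0\le\psi''\le1$,
$$\psi(b)-\psi(a)-\psi'(a)(b-a)\ge\tfrac12(\psi'(b)-\psi'(a))^2.$$
Put $a=g(X_0)$ and $b=g(X_1)$, and take expectations. □

We shall also use Kac's formula. If $P$ is ergodic, $\pi(B)>0$, $\theta$ is the shift, and $F\ge0$ is a function of the path, then
$$\mathbf E\Big[1_B(X_0)\sum_{k<\tau_B^+}F\circ\theta^k\Big]=\mathbf EF.$$
Write $\Sigma_B=\sum_{k<\tau^+_B}V(X_k)$. In particular, $\mathbf E[1_B(X_0)\Sigma_B]=\pi(V)$.

LEMMA 15. *The following are equivalent:*

(a) *Condition* (v) *of Theorem 4 holds.*

(b) *$\nu(w^A_0)<\infty$ whenever $\pi(A)<1$.*

(c) *$H<\infty$.*

*They imply that $\omega(\varepsilon)\to0$ as $\varepsilon\downarrow0$.*

PROOF. Each condition implies ergodicity, because $w_0^A=\infty$ a.e. on an invariant set $A$.

(a) ⟺ (b): Let $\pi(B)>0$ and $J(B)=\mathbf E[V(X_0)\Sigma_B]$. By Kac's formula,
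$$J(B)=\mathbf E\Big[1_B(X_0)\sum_{0\le k\le i<\tau_B^+}V(X_k)V(X_i)\Big].$$
So (a) says that $J(B)$ is always finite. Also,
$$J(B)=\nu(w_0^{B^c})+\mathbf E[1_B(X_0)V(X_0)\Sigma_B].$$
Thus (a) implies (b). The last term is finite if $V$ is bounded on $B$. Since $J(B)\le J(B\cap\{V\le t\})$, (b) implies (a).

(c) ⟹ (b): Let $B=A^c$. If $\{w_0^A=\infty\}$ had positive measure, an excursion from $B$ would visit it with positive probability. This would contradict $\mathbf E[1_B(X_0)\Sigma_B]<\infty$. So $\pi(w_0^A>s)\le1/2$ for some $s$, and (6) gives $\nu(w_0^A)\le s\pi(V)+H$.

(b) ⟹ $\omega(\varepsilon)\to0$: Otherwise there are sets with $\pi(A_k)\le2^{-k-1}$ and $\inf_k\nu(w_0^{A_k})>0$. Let $C_k=\bigcup_{i\ge k}A_i$. Then $w_0^{A_k}\le1_{C_k}w_0^{C_1}$ and $\pi(C_1)\le1/2$. This contradicts dominated convergence.

(b) ⟹ (c): Fix $\varepsilon\in(0,1/2)$ with $\omega(\varepsilon)<\infty$. By (6), it suffices to find $s$ such that $\pi(w_0^A>s)\le\varepsilon$ whenever $\pi(A)\le1/2$.

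Suppose instead that for every $s$ some such $w=w_0^A$ has $\pi(w>s)>\varepsilon$. Since $w\in L^1$ and $w-Pw\le V$, Lemma 14 gives
$$\int_0^sQ(\{w>r\})\,dr=\mathbf E(w_s(X_0)-w_s(X_1))_+\le\sqrt{2s\pi(V)}.$$
So some level set of $w$ has measure in $(\varepsilon,1/2]$ and flow at most $\sqrt{2\pi(V)/s}$. Let $s\to\infty$ and apply Lemma 11. We obtain sets with $\pi(A_k')\to\beta\in(0,\varepsilon)$ and $Q(A_k')\to0$. For every $n$,
$$\nu(w_0^{A_k'})\ge n\,\mathbf P[X_0,\dots,X_{n-1}\in A_k']\ge n(\pi(A_k')-nQ(A_k')).$$
Hence $\omega(\varepsilon)\ge n\beta$ for every $n$, a contradiction. □

The next two results are the core of the argument. Both assume that
$$\mathbf P[|S_n(\bar h)|>K\sqrt n\,]\le1/4\qquad\text{for all }n\ge1\text{ and }|h|\le V.\tag{7}$$
Applying (7) to the indicator of an invariant set shows that $P$ is then ergodic. Put
$$W=\max(16\pi(V)^2,\,64K^2).$$
We first prove a weak-type bound for potentials.

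LEMMA 16. *Assume* (7). *If $\lambda>0$ and $\pi(A)\le1/2$, then $\nu(w_\lambda^A>s)\le W/s$ for all $s>0$.*

PROOF. Write $w=w_\lambda^A$, $a(s)=\nu(w>s)$ and $b(s)=sa(s)$. The function $y=(w-s)_+$ satisfies $y-Py\le V1_{\{w>s\}}$. Since $\pi(y-Py)=0$, it follows that $\pi((Py-y)_+)\le a(s)$.

Let $C=\{w>2s\}$. Now $y=0$ off $A$, and $y>s$ on $C$. Optional stopping at $\tau_C\wedge(n-1)$ therefore gives
$$s\,\mathbf P[X_0\notin A,\ \tau_C<n]\le na(s).$$

Suppose $0<a(s)\le s/8$, and take $n=\lfloor s/(8a(s))\rfloor\ge s/(16a(s))$. Then $\mathbf P[\tau_C\ge n]\ge3/8$. On this event, $h=V1_C$ has $S_n(\bar h)=-na(2s)$. So (7) forces
$$a(2s)^2\le K^2/n\le16K^2a(s)/s,$$
that is, $b(2s)\le8K\sqrt{b(s)}$. The same bound is trivial if $a(s)=0$. If instead $a(s)>s/8$, then $b(2s)\le2s\pi(V)\le16\pi(V)^2$.

Since $w$ is bounded, $b^*=\sup_sb(s)$ is finite. We have shown that $b^*\le\max(16\pi(V)^2,8K\sqrt{b^*})$. Hence $b^*\le W$. □

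A weak-type bound does not itself give integrability. To obtain it, we use Lemma 16 to pass to a small set $A$. For small $A$, the potential of $A$ can be compared with the CLT variance of a test function, up to a small multiple of $H_\lambda$. The use of (2) and (7) to bound that variance is as in [6].

PROPOSITION 17. *Assume* (7), *and choose $t\ge1$ with $\nu(V>t)\le1/80$. Then*
$$H\le2\big(80W\pi(V)+8W+K^2+t^2\big).$$

PROOF. Fix $\lambda>0$, so that $H_\lambda<\infty$. Fix $A_0$ with $\pi(A_0)\le1/2$, and let
$$A=\{w_\lambda^{A_0}>80W\}\cup\{V>t\},\qquad \alpha=\nu(A),\qquad w=w_\lambda^A.$$
By Lemma 16, $\alpha\le1/40$; in particular $\nu(w)\le H_\lambda$. By (6),
$$\nu(w_\lambda^{A_0})\le80W\pi(V)+\nu(w).\tag{8}$$

Let $u$ be the bounded solution of $L_\lambda u=V1_A$, and let $m$ be a median of $u$. Then $0\le u\le1/\lambda$ and $\lambda\nu(u)=\alpha$. So $0\le\lambda m\le2\alpha$ by Markov's inequality. We shall estimate $\nu(1_A(u-m))$ from above and from below.

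*Step 1: concentration of $u$.* We have $|L_\lambda(u-m)|=V|1_A-\lambda m|\le V$. By Lemma 13,
$$(u-m)_+\le w_\lambda^{\{u>m\}},\qquad (m-u)_+\le w_\lambda^{\{u<m\}}.\tag{9}$$
Hence $\nu(|u-m|)\le2H_\lambda$. Also $|u-m|\le1/\lambda$, so Lemma 16 gives
$$\lambda\nu((u-m)^2)\le\lambda\int_0^{1/\lambda}2s\cdot\frac{2W}{s}\,ds=4W.$$

*Step 2: the energy of $u$.* Let $f=u-Pu=V(1_A-\lambda u)$. Then $|f|\le V$ and $\pi(f)=0$. By (1) and (2), $f$ satisfies a $\sqrt n$-CLT with variance $v=\|u\|_2^2-\|Pu\|_2^2$. A standard normal variable exceeds 1 in absolute value with probability greater than $1/4$. So (7) forces $v\le K^2$.

On $A$, both $u$ and $w$ are at least $V/(1+\lambda V)$. Hence $0\le1-\lambda u\le1/(1+\lambda V)$ there, and so $f^2\le Vw$. Off $A$, $|f|\le V\le t$. Therefore
$$\pi(uf)=\tfrac12\big(v+\pi(f^2)\big)\le\tfrac12\big(K^2+t^2+\nu(w)\big).$$

*Step 3: the upper bound.* Multiply $L_\lambda u=V1_A$ by $u-m$ and integrate against $\pi$. By Steps 1 and 2,
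$$\begin{aligned}\nu(1_A(u-m))&=\pi(uf)+\lambda\nu((u-m)^2)+\lambda m\,\nu(u-m)\\&\le\tfrac12\big(K^2+t^2+\nu(w)\big)+4W+4\alpha H_\lambda.\end{aligned}\tag{10}$$

*Step 4: the lower bound.* Let $z=u-w$. Then $L_\lambda z\ge0$, so $0\le z\le u$ a.e. by Lemma 13. A median $m'$ of $z$ thus satisfies $0\le\lambda m'\le2\alpha$. Hence $L_\lambda(m'-z)\le2\alpha V$, and Lemma 13 gives
$$\nu((m'-z)_+)\le2\alpha H_\lambda.$$
On the set $\{z\le m'\}$, which has $\pi$-measure at least $1/2$, we have $m-m'\le(m-u)_++w$. Integrating and using (9) gives $m-m'\le4H_\lambda$. Therefore
$$\nu(1_A(u-m))=\nu(w)+\nu(1_A(z-m'))-\alpha(m-m')\ge\nu(w)-6\alpha H_\lambda.\tag{11}$$

Combining (10) and (11),
$$\nu(w)\le K^2+t^2+8W+20\alpha H_\lambda\le K^2+t^2+8W+\tfrac12H_\lambda.$$
Insert this into (8), and take the supremum over $A_0$. Since $H_\lambda<\infty$, the term $\frac12H_\lambda$ can be absorbed on the left. The stated bound thus holds for $H_\lambda$, and we let $\lambda\downarrow0$. □

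LEMMA 18. *Suppose $H<\infty$. If $|f|\le V$ and $\pi(f)=0$, then there is $g$ with $g-Pg=f$ a.e. and $\nu(|g|)\le4H$.*

PROOF. For $\lambda>0$, let $u_\lambda$ be the bounded solution of $L_\lambda u_\lambda=f$. Let $m_\lambda$ be a median of $u_\lambda$, and $g_\lambda=u_\lambda-m_\lambda$. Then
$$(I-P)g_\lambda=f-\lambda Vu_\lambda,\tag{12}$$
and the right-hand side is bounded in absolute value by $2V$. By Lemma 13 for the operator $L_0$, for all $s\ge0$,
$$(\pm g_\lambda-s)_+\le2w_0^{\{\pm g_\lambda>s\}}.$$
Taking $s=0$ gives $\nu(|g_\lambda|)\le4H$. Hence $\pi(|g_\lambda|>s)\le4H/s$, and so
$$\nu((|g_\lambda|-s)_+)\le4\,\omega(4H/s).$$
By Lemma 15, the family $\{g_\lambda\}$ is uniformly $\nu$-integrable. Along some sequence $\lambda\downarrow0$, it converges weakly in $L^1(\nu)$, and hence in $L^1(\pi)$, to a function $g$ with $\nu(|g|)\le4H$.

Since $\nu(u_\lambda)=0$, we have $\nu(|u_\lambda|)\le2\nu(|g_\lambda|)\le8H$. So $\lambda Vu_\lambda\to0$ in $L^1(\pi)$. As $P$ is bounded on $L^1(\pi)$, we may pass to the limit in (12). □

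PROOF OF THEOREMS 4 AND 5. Clearly (i) implies (ii), and (iii) implies (ii) by Chebyshev's inequality.

(ii) ⟹ (v): Lemma 10, applied to the norm $\sup|h|/V$, gives (7). Now use Proposition 17 and Lemma 15.

(v) ⟹ (iv): Since $|\bar h|\le(1+\pi(V))V$, this follows from Lemmas 15 and 18.

(iv) ⟹ (ii): If $A$ is invariant, then $\pi(1_A(g-Pg))=0$ for all $g\in L^1$. Taking $h=1_A$ in (iv) shows that $P$ is ergodic. For general $h$, Lemma 14 and Fatou's lemma give
$$\mathbf E(g(X_1)-g(X_0))^2\le2\pi(|g\bar h|)<\infty.$$
Thus $\mathbf ED_1^2<\infty$, and $h$ satisfies a $\sqrt n$-CLT by (1). Moreover, $\bar h(X_0)=\mathbf E[g(X_0)-g(X_1)\mid X_0]$ is square-integrable. Taking $h=V$ gives $\pi(V^2)<\infty$.

So (ii), (iv) and (v) are equivalent. Assuming them, we now prove Theorem 5. Rescale $h$ so that $|\bar h|\le V$, and take $g$ and $M_n$ as in (1), with $f=\bar h$. We must show that $\max_{k\le n}|g(X_k)-g(X_0)|=o(\sqrt n)$, almost surely and in $L^2$.

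Choose $s$ so that $B=\{|g|\le s\}$ has positive measure, and put
$$\xi=1_B(X_0)\max_{0\le k\le\tau_B^+}|g(X_k)|\le1_B(X_0)\Big(s+\Sigma_B+\max_{k\le\tau_B^+}|M_k|\Big).$$
By Doob's inequality and Kac's formula,
$$\mathbf E\Big[1_B(X_0)\max_{k\le\tau_B^+}M_k^2\Big]\le4\,\mathbf ED_1^2.$$
Together with (v), this gives $\mathbf E\xi^2<\infty$. Hence $\xi_n^*=\max_{i\le n}\xi\circ\theta^i$ is $o(\sqrt n)$, almost surely and in $L^2$. Splitting the path at $\tau_B$,
$$\max_{k\le n}|g(X_k)-g(X_0)|\le Z_n+2\xi_n^*,\qquad Z_n=\max_{k\le\tau_B\wedge n}|g(X_k)-g(X_0)|.$$

The sequence $\{Z_n\}$ is almost surely bounded. Furthermore, by (1), the Markov property and Doob's inequality,
$$\mathbf EZ_n^2\le\sum_{k<n}\mathbf E\Big[1_{\{\tau_B>k\}}\big(4V(X_k)w_0^{B^c}(X_k)+8D_{k+1}^2\big)\Big].$$
The variables in round brackets are identically distributed, and are integrable by Lemma 15. Since $\mathbf P[\tau_B>k]\to0$, we get $\mathbf EZ_n^2=o(n)$. This proves the martingale approximation.

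The law of the iterated logarithm for $M_n$ is given by [15]. By the ergodic theorem, for $\pi$-a.e. $x$, the conditional variance and Lindeberg conditions of the martingale functional CLT [12] hold $\mathbf P_x$-almost surely. Both results transfer to $S_n(\bar h)$, which completes the proof of Theorem 5.

The $L^2$ approximation gives $n^{-1}\operatorname{Var}S_n(h)\to\mathbf ED_1^2$, and hence (i). Finally, (iii) follows from the Banach–Steinhaus theorem, applied to the bounded operators $h\mapsto n^{-1/2}S_n(\bar h)$ with values in $L^2(\mathbf P)$. □

PROOF OF THEOREM 6. The first inequality is Chebyshev's. For the second, if $\|h\|_p\le1$ and $g-Pg=\bar h$, then
$$\operatorname{Var}S_n(h)=n\pi(\bar h^2)+2\sum_{k=1}^{n-1}\pi\big(\bar h\,(Pg-P^{k+1}g)\big)\le n(1+8\|g\|_q).$$

For the third, let $K>K_p$, and take $h$ and $\phi$ in the unit ball of $L^p$. Put $V=1+|h|+|\phi|$. Then $|\bar h|\le V$ and $\|V\|_2\le\|V\|_p\le3$. So (7) holds with $3K$ in place of $K$, and $\nu(V>720)\le9/720=1/80$. Proposition 17 gives $H\le C_0(1+K^2)$, with $C_0$ universal.

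By Lemma 18, there is $g$ with $g-Pg=\bar h$ and $\nu(|g|)\le4H$. By ergodicity, the centered solution $\bar g$ does not depend on $\phi$. Also,
$$\pi(|\phi\bar g|)\le\nu(|g|)+\pi(V)\pi(|g|)\le16H.$$
Taking the supremum over $\phi$ gives $\|\bar g\|_q\le16C_0(1+K^2)$, as required.

If every $h\in L^p$ is $\sqrt n$-tight, then $K_p<\infty$ by Lemma 10. Conversely, if $K_p<\infty$, then $\Gamma_p<\infty$. Theorem 4 with $V=1+|h|$ then gives a usual CLT for each $h\in L^p$. □

**8. Summary.** For an arbitrary stationary Markov chain, variance bounding is equivalent to central limit theorems for all $L^2$ functionals, and even to tightness of their normalized sums. When it fails for an ergodic chain, a generic $L^2$ functional has no nondegenerate limit law however it is normalized, a phenomenon special to the exponent 2. On $L^p$ for $2\le p\le\infty$, and on classes dominated by a given function, tightness is likewise equivalent to uniform variance bounds, to solvability of the Poisson equation in the dual class, and to second moment conditions on excursions. None of these equivalences requires reversibility or irreducibility.

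## REFERENCES

[1] Brown, A., Rosenthal, J. S. and Zhou, Q. (2026). Markov chain CLTs: Resolving open problems. arXiv:2609.07819.

[2] Chatterjee, S. (2023). Spectral gap of nonreversible Markov chains. arXiv:2310.10876.

[3] Chen, X. (1999). Limit theorems for functionals of ergodic Markov chains with general state space. *Mem. Amer. Math. Soc.* **139**.

[4] Cogburn, R. (1972). The central limit theorem for Markov processes. In *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 485–512.

[5] Cuny, C. and Lin, M. (2025). Global central limit theorems for stationary Markov chains. (Problem numbers as quoted in [6].)

[6] Cuny, C. and Lin, M. (2026). Global central limit theorems for Markov chains with normal transition operators. arXiv:2610.02282.

[7] Dedecker, J. and Rio, E. (2000). On the functional central limit theorem for stationary processes. *Ann. Inst. H. Poincaré Probab. Statist.* **36** 1–34.

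[8] Derriennic, Y. and Lin, M. (2011). Variance bounding Markov chains, $L_2$-uniform mean ergodicity and the CLT. *Stoch. Dyn.* **11** 81–94.

[9] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[10] Gordin, M. I. and Lifšic, B. A. (1978). The central limit theorem for stationary Markov processes. *Soviet Math. Dokl.* **19** 392–394.

[11] Häggström, O. (2005). On the central limit theorem for geometrically ergodic Markov chains. *Probab. Theory Related Fields* **132** 74–82.

[12] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[13] Lawler, G. F. and Sokal, A. D. (1988). Bounds on the $L^2$ spectrum for Markov chains and Markov processes: A generalization of Cheeger's inequality. *Trans. Amer. Math. Soc.* **309** 557–580.

[14] Roberts, G. O. and Rosenthal, J. S. (2008). Variance bounding Markov chains. *Ann. Appl. Probab.* **18** 1201–1214.

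[15] Stout, W. F. (1970). The Hartman–Wintner law of the iterated logarithm for martingales. *Ann. Math. Statist.* **41** 2158–2160.

[16] Volný, D. (1990). On limit theorems and category for dynamical systems. *Yokohama Math. J.* **38** 29–35.
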